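\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\stair}{\mathrm{st}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Superspace coinvariants and power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
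The {\em superspace coinvariant ring} $SR$ is obtained from the ring of polynomial differential forms in $n$ variables by setting the $\symm_n$-invariants of positive degree to zero. Sagan and Swanson conjectured a monomial basis of $SR$. Angarone, Commins, Karn, Murai, and Rhoades proved the conjecture using free hyperplane arrangements and a transfer theorem of Rhoades and Wilson. We give a short elementary proof which needs neither. The monomials span by an induction on sequences of polynomials in one variable. They are independent because only the first $k$ power sums matter in fermionic degree $n-k$, and this forces the dimension in that degree to be at least $k!$ times a Stirling number.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Fix a positive integer $n$ and a field $\KK$ of characteristic zero. Put $[n] := \{1,\dots,n\}$ and $S := \KK[x_1,\dots,x_n]$. Adjoining anticommuting variables to $S$ produces the {\em superspace} ring
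\begin{equation}
\Omega := S \otimes \wedge\{\theta_1,\dots,\theta_n\}.
\end{equation}
Degree in the $x$-variables is called {\em bosonic}, and degree in the $\theta$-variables is called {\em fermionic}. The symmetric group $\symm_n$ permutes both sets of variables simultaneously. If $I \subset \Omega$ denotes the ideal generated by the invariants without constant term, the {\em superspace coinvariant ring} is
\begin{equation}
SR := \Omega/I.
\end{equation}

The study of $SR$ began with conjectures of the Fields Institute Combinatorics Group. Rhoades and Wilson \cite{RW} found its bigraded Hilbert series, and Murai, Rhoades, and Wilson \cite{MRW} found its bigraded character. This paper concerns the monomial basis predicted by Sagan and Swanson \cite{SS}, which we now describe.

For $J \subseteq [n]$, let $\theta_J$ be the product of the $\theta_j$ with $j \in J$, taken in increasing order. The {\em $J$-staircase} is the sequence with entries
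\begin{equation}
\stair(J)_i := |[i] \setminus J| \qquad (1 \leq i \leq n).
\end{equation}
The set $\MMM$ of {\em superspace Artin monomials} is defined by
\begin{equation}
\MMM(J) := \{ x_1^{a_1} \cdots x_n^{a_n} \,:\, 0 \leq a_i < \stair(J)_i \text{ for all } i \},
\qquad
\MMM := \bigsqcup_{J \subseteq [n]} \MMM(J) \cdot \theta_J.
\end{equation}
For instance, when $n = 4$ and $J = \{2,3\}$ the staircase is $(1,1,1,2)$, and $J$ contributes $\theta_2\theta_3$ and $x_4\theta_2\theta_3$ to $\MMM$. The Sagan--Swanson conjecture is now the following theorem.

\begin{theorem}
\label{thm:main}
{\em (Angarone--Commins--Karn--Murai--Rhoades \cite{ACKMR})}
The images of the monomials in $\MMM$ form a $\KK$-basis of $SR$.
\end{theorem}

The proof in \cite{ACKMR} has two layers. The first is a transfer theorem from \cite{RW}, proved using regular sequences and differential operators on the inverse system of $I$. It reduces Theorem~\ref{thm:main} to a statement about certain colon ideals in $S$. The second layer relates these colon ideals to Solomon--Terao algebras of free arrangements. It uses Saito's criterion, Terao's addition-deletion theorem, Poincar\'e duality, and a criterion for a product of linear forms to lie in the coinvariant ideal. Subsequent work on type B \cite{Bhattacharya}, on wreath products \cite{BR}, and on $GL_n(\mathbb{F}_q)$ \cite{RWq} also passes through colon ideals.

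We prove Theorem~\ref{thm:main} directly from the power sum generators $p_m, dp_m$ of $I$. None of the tools just listed is needed, and the dimension of $SR$ is an output of the proof. The argument has two halves.

For {\em spanning}, we list the variables indexed by $[n] \setminus J$ in increasing order, followed by those indexed by $J$ in decreasing order. In this order the relations satisfied by $\theta_J$ obey a divisibility condition which is suited to induction (Lemma~\ref{lem:box}). The induction requires two containments of ideals and no exactness statement.

For {\em independence}, we divide $\Omega$ by the $dp_m$ alone. In fermionic degree $n-k$, the quotient contains a copy of a polynomial ring in $k$ variables for each set partition of $[n]$ with $k$ blocks (Lemma~\ref{lem:growth}). To pass from there to $SR$, it is enough to divide by $p_1,\dots,p_k$ (Lemma~\ref{lem:first-k}). The degrees of these polynomials multiply to $k!$, so at least $k!$ dimensions survive for each set partition. This is exactly the number of monomials available.

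The spanning half builds on earlier ideas. Our divisibility condition is the southwest condition of \cite{ACKMR} written in terms of polynomials. The induction follows the deletion-restriction pattern of \cite[Thm.\ 6.2]{ACKMR}, which has a precursor in Hessenberg theory \cite{HHMPT}. Treating the $\theta_J$ one at a time in a triangular fashion comes from \cite{RW}. The reordering of the variables and the independence argument are, to our knowledge, new.

Here is a plan of the paper.
{\bf Section~\ref{Background}} fixes notation and records two relations.
{\bf Section~\ref{Southwest}} shows that $\MMM$ spans $SR$.
{\bf Section~\ref{Relative}} studies the quotient of $\Omega$ by the $dp_m$, and
{\bf Section~\ref{Artin}} completes the proof of Theorem~\ref{thm:main}.
{\bf Section~\ref{Conclusion}} notes a by-product and poses a question.
The appendix ({\bf Section~\ref{Appendix}}), on which Theorem~\ref{thm:main} does not depend, recovers the bases of colon ideal quotients found in \cite{ACKMR}.

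\section{Background}
\label{Background}

\subsection{Generators}
For $m \geq 1$, the {\em power sum} of degree $m$ and its total derivative are
\begin{equation}
p_m := \sum_{i=1}^n x_i^m \qquad \text{and} \qquad dp_m := m \sum_{i=1}^n x_i^{m-1}\theta_i.
\end{equation}
These elements are invariant. By Solomon's theorem \cite{Solomon}, the $\KK$-algebra $\Omega^{\symm_n}$ is generated by $p_1,\dots,p_n,dp_1,\dots,dp_n$. Hence
\begin{equation}
\label{eq:generators}
I = (p_1,p_2,\dots,dp_1,dp_2,\dots).
\end{equation}
This is the only cited result in our proof of Theorem~\ref{thm:main}. If one instead defines $I$ as in \cite{ACKMR}, namely as the smallest $d$-stable ideal containing the coinvariant ideal $(S^{\symm_n}_+) = (p_1,p_2,\dots) \subset S$, then \eqref{eq:generators} follows from the Leibniz rule and $d^2 = 0$.

We will work with the intermediate quotient
\begin{equation}
E := \Omega/(dp_1,dp_2,\dots), \qquad \text{so that} \qquad SR = E/(p_1,p_2,\dots)E.
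\end{equation}
For $0 \leq k \leq n$, let $E^{(k)}$, $SR^{(k)}$, and $\MMM^{(k)}$ be the parts of $E$, $SR$, and $\MMM$ of fermionic degree $n-k$. The $S$-module $E^{(k)}$ is generated by the $\theta_J$ with $|J| = n-k$. We grade it by bosonic degree and write $\Hilb(E^{(k)};q) := \sum_{i \geq 0} \dim_\KK E^{(k)}_i \cdot q^i$.

\subsection{Relations}
Let $t$ be a new variable. A polynomial $F \in S[t]$ can be evaluated at $t = x_i$, leaving its coefficients unchanged, to give an element $F(x_i) \in S$. By $\deg F$ we mean the degree in $t$.

\begin{lemma}
\label{lem:relations}
Let $F \in S[t]$.
\begin{enumerate}
\item If $F(0) = 0$, then $F(x_1) + \cdots + F(x_n) \in (p_1,p_2,\dots)$.
\item If $j \in J \subseteq [n]$, then in $E$ we have
\[
F(x_j)\,\theta_J = \sum_{u \, \in \, [n] \setminus J} \pm F(x_u)\, \theta_{(J \setminus \{j\}) \cup \{u\}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
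Write $F = \sum_m c_m t^m$ with $c_m \in S$. If $c_0 = 0$, the sum in (1) is $\sum_{m \geq 1} c_m p_m$. For (2), the element $\sum_i F(x_i)\theta_i = \sum_m \frac{c_m}{m+1}\, dp_{m+1}$ vanishes in $E$. Multiply it by $\theta_{J \setminus \{j\}}$.
\end{proof}

\section{Southwest sequences}
\label{Southwest}

\subsection{Deletion and restriction}
We adopt the conventions $x_0 := 0$ and $P_0 := 1$. For $F \in S[t]$, define the tail sums
\begin{equation}
\sigma_i(F) := F(x_i) + F(x_{i+1}) + \cdots + F(x_n) \quad (1 \leq i \leq n), \qquad \sigma_{n+1}(F) := 0.
\end{equation}

\begin{defn}
\label{def:southwest}
A sequence $\PP = (P_1,\dots,P_n)$ of monic polynomials in $S[t]$ is {\em southwest} if
\begin{equation}
\label{eq:southwest}
P_{i+1} \mid (t - x_i) P_i \qquad \text{for } 0 \leq i < n.
\end{equation}
For such a sequence, $\aaa(\PP) \subseteq S$ is the ideal generated by all $\sigma_i(F)$ with $1 \leq i \leq n$ and $P_i \mid F$, and
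\[
\BBB(\PP) := \{ x_1^{a_1} \cdots x_n^{a_n} \,:\, 0 \leq a_i < \deg P_i \text{ for all } i\}.
\]
\end{defn}

By \eqref{eq:southwest}, each $P_i$ is a product of distinct factors $t - x_a$ with $0 \leq a < i$. The hyperplanes $x_i = x_a$ corresponding to these factors form a southwest arrangement in the sense of \cite{ACKMR}, which explains the name.

\begin{lemma}
\label{lem:box}
If $\PP$ is southwest, then $S = \spn_\KK \BBB(\PP) + \aaa(\PP)$.
\end{lemma}

\begin{proof}
We induct on $n + \sum_i \deg P_i$, allowing the trivial case $n = 0$ in which $S = \KK$ and $\BBB(\PP) = \{1\}$. Let $n \geq 1$. If $P_1 = 1$, then $\aaa(\PP)$ contains the unit $\sigma_1(1) = n$ and we are done.

Otherwise $P_1 = t$. Let $s$ be the largest index with $t \mid P_s$, and write $P_s = tG$. By \eqref{eq:southwest}, the prime $t$ divides each of $P_1,\dots,P_s$. If $s < n$ it does not divide $P_{s+1}$, so that
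\begin{equation}
\label{eq:pivot}
P_{s+1} \mid (t - x_s) G.
\end{equation}

{\bf Deletion.}
Let $\PP'$ be obtained from $\PP$ by replacing $P_s$ with $G$. This sequence is southwest by \eqref{eq:pivot}. We claim that
\begin{equation}
\label{eq:deletion}
x_s \cdot \aaa(\PP') \subseteq \aaa(\PP).
\end{equation}
Only the generators $\sigma_s(F)$ with $G \mid F$ need to be checked. For these we have
\[
x_s \cdot \sigma_s(F) = \sigma_s(tF) - \sigma_{s+1}\big((t - x_s)F\big).
\]
The first term on the right lies in $\aaa(\PP)$ because $P_s \mid tF$. The second is zero if $s = n$, and lies in $\aaa(\PP)$ by \eqref{eq:pivot} if $s < n$.

{\bf Restriction.}
Let a bar denote the substitution $x_s \mapsto 0$, and consider the sequence
\[
\PP'' := (\overline{P}_1, \dots, \overline{P}_{s-1}, \overline{P}_{s+1}, \dots, \overline{P}_n)
\]
in the variables $x_1,\dots,x_{s-1},x_{s+1},\dots,x_n$. It is southwest. Indeed, the only new instance of \eqref{eq:southwest} occurs at the gap when $s < n$. There \eqref{eq:pivot} shows that $\overline{P}_{s+1}$ divides $t\overline{G} = \overline{P}_s$, which in turn divides $(t - x_{s-1})\overline{P}_{s-1}$.

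Every generator of $\aaa(\PP'')$ has the form $\sum_{\ell \geq i, \, \ell \neq s} \overline{F}(x_\ell)$, where $i \neq s$ and $F \in S[t]$ is a multiple of $P_i$. This sum equals $\overline{\sigma_i(F)}$: a term is omitted only when $i < s$, and that term is $\overline{F}(0) = 0$ since $t \mid P_i$. Therefore
\begin{equation}
\label{eq:restriction}
\aaa(\PP'') \subseteq \aaa(\PP) + x_s S.
\end{equation}

The inductive hypothesis for $\PP''$ and $\PP'$, combined with \eqref{eq:restriction} and \eqref{eq:deletion} respectively, gives
\[
S = \spn_\KK \BBB(\PP'') + x_s S + \aaa(\PP)
\qquad \text{and} \qquad
x_s S \subseteq x_s \cdot \spn_\KK \BBB(\PP') + \aaa(\PP).
\]
Since $\BBB(\PP) = \BBB(\PP'') \sqcup x_s \cdot \BBB(\PP')$, the lemma follows.
\end{proof}

\subsection{Reordering a staircase}
\label{sec:reorder}
Given $J \subseteq [n]$, write
\[
[n] \setminus J = \{u_1 < \cdots < u_k\}, \qquad J = \{j_1 > \cdots > j_{n-k}\}, \qquad
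Q_i := \prod_{\substack{u \, \in \, [n] \setminus J \\ u \, < \, i}} (t - x_u).
\]
We reorder the variables and attach a polynomial to each of them as follows:
\begin{equation}
\begin{aligned}
(y_1,\dots,y_n) &:= (x_{u_1},\dots,x_{u_k},\, x_{j_1},\dots,x_{j_{n-k}}), \\
\PP_J = (P_1,\dots,P_n) &:= (tQ_{u_1},\dots,tQ_{u_k},\, Q_{j_1},\dots,Q_{j_{n-k}}).
\end{aligned}
\end{equation}
Then
\begin{equation}
\label{eq:shape}
P_i = t(t - y_1) \cdots (t - y_{i-1}) \ \text{ for } 1 \leq i \leq k,
\qquad
P_n \mid \cdots \mid P_{k+1} \mid (t - y_1) \cdots (t - y_k).
\end{equation}
Thus $\PP_J$ is southwest with respect to $y_1,\dots,y_n$, and we form $\aaa(\PP_J)$ and $\BBB(\PP_J)$ using this order. The polynomial attached to $x_i$ has degree $\stair(J)_i$, so $\BBB(\PP_J) = \MMM(J)$.

As an example, take $n = 5$ and $J = \{2,4\}$. The new order is $(x_1,x_3,x_5,x_4,x_2)$ and
\[
\PP_J = \big(\, t, \ \ t(t-x_1), \ \ t(t-x_1)(t-x_3), \ \ (t-x_1)(t-x_3), \ \ t-x_1 \,\big).
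\]
The degrees $(1,2,3,2,1)$ are the corresponding rearrangement of the staircase $(1,1,2,2,3)$.

\begin{proposition}
\label{prop:span}
The set $\MMM$ spans $SR$.
\end{proposition}

\begin{proof}
For $J \subseteq [n]$, let $N_J \subseteq \Omega$ be the $S$-submodule generated by $I$ and by those $\theta_{J'}$ for which $J'$ has a larger sum of elements than $J$. We show that $g \theta_J \in N_J$ for each generator
\[
g = F(y_i) + \cdots + F(y_n) \qquad (P_i \mid F)
\]
of $\aaa(\PP_J)$.

{\bf Case 1:} $i \leq k$.

By \eqref{eq:shape}, the polynomial $F$ vanishes at $0,y_1,\dots,y_{i-1}$. So $g = F(x_1) + \cdots + F(x_n)$, which lies in $I$ by Lemma~\ref{lem:relations} (1).

{\bf Case 2:} $i > k$.

Each summand of $g$ has the form $F(x_j)$ with $j \in J$, and $Q_j \mid P_i \mid F$ by \eqref{eq:shape}. Hence only terms with $u > j$ survive in Lemma~\ref{lem:relations} (2), and $F(x_j)\theta_J \in N_J$.

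\smallskip
Lemma~\ref{lem:box} now gives $S \theta_J \subseteq \spn_\KK (\MMM(J) \cdot \theta_J) + N_J$. By downward induction on the sum of the elements of $J$, we get $S\theta_J \subseteq \spn_\KK \MMM + I$ for every $J$.
\end{proof}

\section{Relative differential forms}
\label{Relative}

Fix $1 \leq k \leq n$. We need two facts about the module $E^{(k)}$. The first is that $k$ power sums suffice to cut it down to $SR^{(k)}$.

\begin{lemma}
\label{lem:first-k}
We have $SR^{(k)} = E^{(k)}/(p_1,\dots,p_k)E^{(k)}$.
\end{lemma}

\begin{proof}
Let $|J| = n-k$ and $m > k$. Put
\[
F := t^{m-k} \prod_{u \, \in \, [n] \setminus J} (t - x_u) = t^m + c_1 t^{m-1} + \cdots + c_k t^{m-k} \qquad (c_1,\dots,c_k \in S).
\]
Then $F(x_i)\theta_J = 0$ in $E$ for all $i \in [n]$. This is clear for $i \notin J$, and it then follows for $i \in J$ from Lemma~\ref{lem:relations} (2). Summing over $i$ yields
\[
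(p_m + c_1 p_{m-1} + \cdots + c_k p_{m-k})\,\theta_J = 0.
\]
Since $m - k \geq 1$, induction on $m$ shows that $p_m\theta_J \in (p_1,\dots,p_k)E^{(k)}$ for all $m \geq 1$. The $\theta_J$ generate $E^{(k)}$ over $S$, so the lemma is proved.
\end{proof}

The second fact is that $E^{(k)}$ is large. Let $\Pi_{n,k}$ be the set of set partitions of $[n]$ with $k$ blocks. For $\pi \in \Pi_{n,k}$, let $J(\pi)$ consist of the $n-k$ numbers which are not the smallest in their block, and define
\begin{equation}
S_\pi := \KK[x_u \,:\, u \in [n] \setminus J(\pi)], \qquad
\delta_\pi := \prod_{\substack{i \, < \, j \text{ in different} \\ \text{blocks of } \pi}} (x_i - x_j).
\end{equation}
Thus $S_\pi$ is a polynomial ring in $k$ variables.

\begin{lemma}
\label{lem:growth}
The following $\KK$-linear map is injective:
\[
\bigoplus_{\pi \, \in \, \Pi_{n,k}} S_\pi \longrightarrow E^{(k)}, \qquad
(g_\pi) \longmapsto \sum_\pi g_\pi \, \delta_\pi \, \theta_{J(\pi)}.
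\]
\end{lemma}

\begin{proof}
For $\tau \in \Pi_{n,k}$, define a $\KK$-algebra map $\varphi_\tau: \Omega \to \Omega$ as follows. If $B$ is a block of $\tau$ with smallest element $b$, then
\[
x_i \mapsto x_b \ \ (i \in B), \qquad
\theta_i \mapsto \theta_i \ \ (i \in B \setminus \{b\}), \qquad
\theta_b \mapsto - \sum_{i \, \in \, B \setminus \{b\}} \theta_i.
\]
This map kills $\sum_{i \in B} x_i^{m-1}\theta_i$ for each block $B$. It therefore kills every $dp_m$ and factors through $E$. It fixes $\theta_{J(\tau)}$ and every element of $S_\tau$, and $\varphi_\tau(\delta_\tau) \neq 0$.

If $\pi \in \Pi_{n,k}$ differs from $\tau$, then $\tau$ does not refine $\pi$, as both have $k$ blocks. So some two numbers share a block of $\tau$ but not of $\pi$, and $\varphi_\tau(\delta_\pi) = 0$.

Now suppose $\sum_\pi g_\pi \delta_\pi \theta_{J(\pi)} = 0$ in $E$. Applying $\varphi_\tau$ gives $g_\tau \, \varphi_\tau(\delta_\tau) \, \theta_{J(\tau)} = 0$ in $\Omega$, whence $g_\tau = 0$.
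\end{proof}

\section{The Artin basis}
\label{Artin}

It remains to count the Artin monomials and to compare Hilbert series.

\begin{lemma}
\label{lem:count}
{\em (Sagan--Swanson \cite{SS})}
For $1 \leq k \leq n$ we have $|\MMM^{(k)}| = k! \cdot |\Pi_{n,k}|$.
\end{lemma}

\begin{proof}
Let $|J| = n-k$. The staircase entries in positions outside $J$ are $1,2,\dots,k$, so we have $|\MMM(J)| = k! \prod_{j \in J} \stair(J)_j$. The last product counts the ways to assign to each $j \in J$ a smaller element of $[n] \setminus J$. These assignments correspond to the $\pi \in \Pi_{n,k}$ with $J(\pi) = J$. Now sum over $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:span}, for each $k$ some subset $\CCC \subseteq \MMM^{(k)}$ descends to a basis of $SR^{(k)}$. We must show that $\CCC = \MMM^{(k)}$. Since $\MMM^{(0)}$ is empty, we may assume $k \geq 1$.

Lemma~\ref{lem:first-k} gives $E^{(k)} = \spn_\KK \CCC + p_1E^{(k)} + \cdots + p_kE^{(k)}$. By induction on bosonic degree, $E^{(k)}$ is spanned by the products $p_1^{a_1} \cdots p_k^{a_k} \cdot c$ with $a_i \geq 0$ and $c \in \CCC$. This bounds $\Hilb(E^{(k)};q)$ from above, while Lemma~\ref{lem:growth} bounds it from below:
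\begin{equation}
\label{eq:squeeze}
\frac{\sum_{\pi \in \Pi_{n,k}} q^{\deg \delta_\pi}}{(1-q)^k}
\ \leq \ \Hilb(E^{(k)};q) \ \leq \
\frac{\sum_{c \in \CCC} q^{\deg c}}{(1-q)(1-q^2) \cdots (1-q^k)}.
\end{equation}
Here $\deg$ is bosonic degree. The inequalities hold coefficientwise, and hence for real $0 < q < 1$. Multiplying by $(1-q)(1-q^2)\cdots(1-q^k)$ and letting $q \to 1$ gives
\[
k! \cdot |\Pi_{n,k}| \leq |\CCC|.
\]
By Lemma~\ref{lem:count}, this forces $\CCC = \MMM^{(k)}$.
\end{proof}

The limit $q \to 1$ is the classical device used to show that the degrees of a reflection group multiply to its order; see \cite{Stanley}.

\section{Conclusion}
\label{Conclusion}

The proof above shows slightly more than Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:free}
For $1 \leq k \leq n$, the module $E^{(k)}$ is free over $\KK[p_1,\dots,p_k]$ with basis $\MMM^{(k)}$.
\end{corollary}

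\begin{proof}
The ring $\KK[p_1,\dots,p_k]$ is a polynomial ring, and we saw that the free module on $\MMM^{(k)}$ maps onto $E^{(k)}$. A nonzero homogeneous element of the kernel, say of degree $e$, would generate a free submodule. We could then subtract $q^e$ from the numerator on the right of \eqref{eq:squeeze} and obtain $k! \cdot |\Pi_{n,k}| \leq |\MMM^{(k)}| - 1$, contrary to Lemma~\ref{lem:count}.
\end{proof}

The quotient $E$ makes sense for any reflection group $W$, and the $k$-dimensional flats of $W$ are a natural substitute for $\Pi_{n,k}$. Lemma~\ref{lem:first-k}, however, depends on the special form of the power sums.

\begin{question}
\label{q:other}
For which $W$ and $k$ is the fermionic degree $n-k$ part of the superspace coinvariant ring obtained from $E^{(k)}$ by dividing by only $k$ of the basic invariants?
\end{question}

An answer may bear on the conjectured relation between superspace coinvariants and the Coxeter complex \cite[Conj.\ 7.1]{MRW}.

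\section{Appendix: Colon ideals}
\label{Appendix}

On the way to Theorem~\ref{thm:main}, Angarone et al.\ obtained monomial bases for two families of quotients of $S$ \cite[Thms.\ 6.2 and 7.1]{ACKMR}. Both families are defined by colon ideals $(S^{\symm_n}_+) : f = \{g \in S : fg \in (S^{\symm_n}_+)\}$. Our proof bypasses these results, but they follow quickly from Lemma~\ref{lem:box} and one standard fact (see \cite[\S 3]{Stanley}).
\begin{quote}
$(\ast)$ If $r_1,\dots,r_n \in S$ are homogeneous of positive degree and $S/(r_1,\dots,r_n)$ is finite-dimensional, then the $r_i$ form a regular sequence in any order, and the quotient has dimension $\prod_i \deg r_i$.
\end{quote}

For a southwest sequence $\PP$, let $\beta(\PP)$ be the product of $x_i - x_a$ over all {\em missing pairs}, meaning the pairs $0 \leq a < i \leq n$ for which $t - x_a$ does not divide $P_i$.

\begin{proposition}
\label{prop:colon}
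If $\PP$ is southwest, then $\BBB(\PP)$ descends to a basis of $S/\aaa(\PP)$, and we have $\aaa(\PP) = (S^{\symm_n}_+) : \beta(\PP)$.
\end{proposition}

\begin{proof}
Put $r_i := \sigma_i(P_i)$, a homogeneous polynomial of degree $\deg P_i$. (Up to sign, these are the generators used in \cite{ACKMR}; compare \cite{AHHM}.) A multiple $F$ of $P_i$ can be written as $F = cP_i + (t - x_i)P_iH$ with $c \in S$ and $H \in S[t]$. Then $\sigma_i(F) = c\,r_i + \sigma_{i+1}((t - x_i)P_iH)$, so \eqref{eq:southwest} and downward induction on $i$ give
\begin{equation}
\label{eq:tail}
\sigma_i(F) \in (r_i,\dots,r_n) \qquad \text{whenever } P_i \mid F.
\end{equation}
In particular $\aaa(\PP) = (r_1,\dots,r_n)$. If some $P_i = 1$, then $r_i = n-i+1$ is a unit and $\BBB(\PP)$ is empty. Otherwise $\BBB(\PP)$ spans $S/\aaa(\PP)$ by Lemma~\ref{lem:box} and has the right size by $(\ast)$. This proves the first claim.

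For the second claim we induct on the number of missing pairs. If there are none, every multiple $F$ of $P_i$ vanishes at $0,x_1,\dots,x_{i-1}$, so $\sigma_i(F) = \sigma_1(F) \in (S^{\symm_n}_+)$. Since also $p_m = \sigma_1(t^m) \in \aaa(\PP)$ for $m \geq 1$, we get $\aaa(\PP) = (S^{\symm_n}_+)$.

Otherwise choose a missing pair $a < s$ with $s$ minimal, and put $\alpha := x_s - x_a$. Replacing $P_s$ by $(t - x_a)P_s$ gives a sequence $\PP^+$ with $\beta(\PP) = \alpha \cdot \beta(\PP^+)$, and $\PP^+$ is southwest by the minimality of $s$. We have
\[
\sigma_s\big((t - x_a)P_s\big) = \alpha r_s + \sigma_{s+1}\big((t - x_s)P_s\big).
\]
By \eqref{eq:tail}, it follows that $\aaa(\PP^+) = (\alpha r_s) + \bbb$, where $\bbb := (r_i : i \neq s)$. Either $\bbb = S$, or these $n$ generators form a regular sequence by Lemma~\ref{lem:box} and $(\ast)$. In both cases multiplication by $\alpha$ is injective on $S/\bbb$. Hence
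\[
\aaa(\PP) = (r_s) + \bbb = \aaa(\PP^+) : \alpha = \big((S^{\symm_n}_+) : \beta(\PP^+)\big) : \alpha = (S^{\symm_n}_+) : \beta(\PP). \qedhere
\]
\end{proof}

The last step, which cancels a factor from one member of a regular sequence, also appears in \cite{HHMPT, RWq}.

\begin{corollary}
\label{cor:colon}
{\em (\cite[Thm.\ 7.1]{ACKMR})}
Let $J \subseteq [n]$ and $f_J := \prod_{j \in J} \big( x_j \prod_{i > j} (x_j - x_i) \big)$. Then the images of the monomials in $\MMM(J)$ form a basis of $S/((S^{\symm_n}_+) : f_J)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:colon} to the sequence $\PP_J$ of Section~\ref{sec:reorder}; the ideal $(S^{\symm_n}_+)$ does not depend on the order of the variables. The entries $tQ_u$ have no missing factors. The entry $Q_j$ is missing exactly $t$ and the $t - x_i$ with $i > j$. So $\beta(\PP_J) = f_J$.
\end{proof}

\end{document}
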